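# Ultimate precision and optimal spectrum of a polariton Bose-Einstein condensate thermometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polariton condensate can measure a low temperature with a relative uncertainty of order one, known as the Landau bound. We determine how much better it can do. For $N$ polaritons in $M+1$ states, the quantum Fisher information obeys $T^2F_T<N(1+N/M)\ln^2(1+M/N)$ for every spectrum. This limit is attained up to a relative error $O(\sqrt{\ln N/N})$, uniformly in $M$. For all but finitely many pairs $(N,M)$ we also find the exact form of the optimal spectrum: one ground state and $M$ degenerate excited states. This extends the optimal single-particle thermometer to identical bosons. With very many states, the condensate gives four times the information of $N$ independent optimal probes. The same limit governs an incoherently pumped condensate.

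*Introduction.-* The relative error of a gapped equilibrium thermometer diverges as the temperature goes to zero [1]. A vanishing gap removes the divergence and leads to the Landau bound $\delta T\simeq T$ [2]. Xie [3] reached this value with a single polariton thermalizing over infinitely many equidistant states. That work also studied degenerate excited states numerically, and found that additional polaritons bring diminishing returns. It did not optimize the spectrum or bound the attainable precision.

The optimization is solved for an unconstrained $D$-level probe. Reeb and Wolf [4] and Correa *et al.* [5] showed that the best spectrum has one ground state and one degenerate excited level, with $T^2F_T\simeq(\ln D)^2/4$. Interacting spin models approach this value [6,7]. Aiache *et al.* [8] compared many single-probe spectra, Marzolino and Braun [9] computed the sensitivity of quantum gases in given traps, and Yadin *et al.* [10] studied heat capacities of permutation-invariant ensembles. In a condensate only the $M$ single-particle gaps are adjustable, and they fix all $\binom{N+M}{M}$ many-body levels. The optimum of Refs. [4,5] is then out of reach, and to our knowledge the constrained optimum has not been found.

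In this work we derive the precision limit of the condensate, show that it is asymptotically attained, and identify the optimal spectrum. We then include dissipation and pumping.

*The physical model of polaritons.-* We use the model of Refs. [3,11], with $\hbar=k_B=1$:
$$H_{LP}=\sum_{j=0}^M\omega_ja_j^\dagger a_j,\qquad \omega_0\le\omega_1\le\dots\le\omega_M .$$
Thermalization conserves the polariton number $N$. Set $x_j=(\omega_j-\omega_0)/T$ and $y_j=e^{-x_j}$. In the steady state, a configuration with $\sum_jn_j=N$ has probability proportional to $e^{-E}$, where $E=\sum_jx_jn_j$.

The quantum Fisher information (QFI) is given by the heat capacity,
$$T^2F_T=C=\operatorname{Var}E, \tag{1}$$
and the Cramér-Rao bound per run is $\delta T/T\ge C^{-1/2}$ [5,12]. The Landau bound corresponds to $C=1$. We write $C_{\max}(N,M)$ for the maximum of $C$ over all spectra. It does not depend on $T$.

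*The precision limit for an arbitrary spectrum.-* Define
$$\nu(x)=\frac1{e^x-1},\qquad f(\nu)=\nu(1+\nu)\ln^2\!\Big(1+\frac1\nu\Big),\qquad \phi(x)=f(\nu(x)).$$
The function $f$ is concave and increases from $0$ to $1$ (Appendix A). We also set
$$\bar n=N/M,\qquad L=\ln(1+M/N),\qquad \sigma^2=N(1+\bar n).$$

**Theorem 1.** *For all $N,M\ge1$ and every spectrum,*
$$T^2F_T<B:=Mf(\bar n)=L^2\sigma^2=N\Big(1+\frac NM\Big)\ln^2\!\Big(1+\frac MN\Big). \tag{2}$$

To prove this, let $\langle\cdot\rangle_x$ denote the Gibbs average after the energy of state $0$ is raised from $0$ to $x$. Put $u_j(x)=\langle n_j\rangle_x$, $u_j=u_j(0)$, and
$$\varepsilon(x)=\langle e^{-xn_0}\rangle,\qquad a(x)=\langle E+xn_0\rangle_x-\langle E\rangle .$$
Occupation numbers are negatively correlated [13], so $u_j(x)$ is nondecreasing in $x$ for $j\ge1$. Hence
$$a(x)=xu_0(x)+\sum_{j\ge1}x_j[u_j(x)-u_j]\ge0 . \tag{3}$$

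Write $\nu_j,\varepsilon_j,a_j$ for the values at $x=x_j$. Terms with $x_j=0$ are understood as limits. Appendix A gives
$$u_j=\nu_j(1-\varepsilon_j). \tag{4}$$
Multiply all energies by $\beta$ and differentiate Eq. (4) at $\beta=1$. Since $\partial_\beta u_j=-\operatorname{Cov}(n_j,E)$ and $\partial_\beta\varepsilon=-\varepsilon a$, we get
$$C=\sum_{j\ge1}\big[(1-\varepsilon_j)f(\nu_j)-x_j\nu_j\varepsilon_ja_j\big]. \tag{5}$$

Let $\mu+\lambda\nu$ be the tangent to $f$ at $\bar n$. Then $\lambda>0$, $\mu\ge0$, and $G(\nu)=\mu+\lambda\nu-f(\nu)\ge0$. Using $B=\mu M+\lambda N$ and Eq. (4), Eq. (5) becomes
$$B-C=\lambda u_0+\sum_{j\ge1}\big[(1-\varepsilon_j)G(\nu_j)+\mu\varepsilon_j+x_j\nu_j\varepsilon_ja_j\big]. \tag{6}$$
Every term is nonnegative and $u_0>0$, which proves Theorem 1.

*$M$ degenerate states.-* Take $x_1=\dots=x_M=x$. Then $a(x)=xu_0$, and Eq. (5) reads
$$C=M\phi(x)\Big[1-\varepsilon(x)\Big(1+\frac{u_0}{1+\nu(x)}\Big)\Big]. \tag{7}$$
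When $\varepsilon$ is negligible, the condensate acts as a particle reservoir [14] and each excited state contributes $\phi(x)$. The gap should therefore be lowered until the condensate is almost exhausted. Appendix B makes this quantitative.

**Theorem 2.** *Let $s=\sigma\sqrt{6\ln(N+1)}$. The degenerate spectrum satisfies*
$$C\ge M\phi(x)\,[1-(N+1)^{-2}] \tag{8}$$
*if either (i) $\nu(x)\le(N-s)/(M+1)$, or (ii) $M\le N$ and $x\ge4(M+1)\ln(N+1)/N$. Consequently there is an absolute constant $c_0$ such that, for all $N\ge2$ and $M\ge1$,*
$$\big(1-c_0\sqrt{\ln N/N}\big)B\le C_{\max}(N,M)<B . \tag{9}$$

For $N=M=10^4$, Eqs. (2) and (8) give $9543<C_{\max}<9610$. The gap $\omega_1-\omega_0\approx0.75\,T$ thus lowers the Cramér-Rao bound from $\delta T=T$ to about $0.01\,T$. Counting the excited polaritons is an optimal measurement, because it determines $E$.

Equation (9) separates the roles of the two resources for large $N$.

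- For $N\gg M$, $C_{\max}\simeq M$. This is the saturation in $N$ seen in Ref. [3]. By condition (ii), one fixed gap gives $C\ge0.9M$ over a temperature range of ratio $N/[4(M+1)\ln(N+1)]$.
- For $N\ll M$, $C_{\max}\simeq N\ln^2(M/N)$. Here the polariton number is the main resource.
- For $\ln N\ll\ln M$, $C_{\max}\simeq N\ln^2M$. This is four times the total $N(\ln M)^2/4$ of $N$ independent optimal probes with $M+1$ levels each [4,5].

*The optimal spectrum.-* Theorems 1 and 2 leave open whether splitting the excited level gives a small further gain. Apart from at most finitely many sizes, it does not.

**Theorem 3.** *There is an absolute constant $N_0$ such that, for $N\ge N_0$ and every $M\ge1$, every spectrum that maximizes the QFI has*
$$\omega_0<\omega_1=\dots=\omega_M. \tag{10}$$
*The same holds for each $N<N_0$ once $M$ is large enough. Thus Eq. (10) holds for all but finitely many pairs $(N,M)$.*

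In these cases $C_{\max}$ is exactly the maximum of Eq. (7) over the single variable $x$.

For $N=1$, stationarity is a quadratic equation for the energies, which forces a two-level spectrum [5]. For $N>1$ the equation is transcendental and depends on the whole spectrum. Appendix C shows that it has only one root $x\ge x_1$ when $a(x)$ is large enough compared with $\sqrt C$. Appendices D and E verify this condition at every maximizer, for large $N$ and for large $M$ respectively.

*The polariton dissipation and incoherent pumping.-* As in Ref. [3], let every state have loss rate $\gamma$ and pumping rate $\kappa$, both much slower than thermalization. The total number then increases at rate $\kappa(N+M+1)$ and decreases at rate $(\kappa+\gamma)N$. Its stationary distribution is
$$P_N=\binom{N+M}{N}\frac{\kappa^N\gamma^{M+1}}{(\kappa+\gamma)^{N+M+1}},\qquad \bar N=(M+1)\frac\kappa\gamma .$$
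This does not depend on $T$. Hence $T^2F_T=\sum_NP_NC_N$, where $C_N$ is the heat capacity with $N$ polaritons. Theorem 1 and the concavity of $f$ give
$$T^2F_T\le Mf\Big(\frac{M+1}{M}\,\frac\kappa\gamma\Big). \tag{11}$$
A degenerate spectrum attains this bound up to a factor $1-o(1)$ as $\bar N\to\infty$, uniformly in $M$ (Appendix B).

Equation (11) shows how much pumping is useful. For large $M$, the choice $\kappa=\gamma$ already reaches a fraction $f(1)=2\ln^22\approx0.96$ of the ceiling $M$.

*Discussion and Conclusion.-* We have replaced the Landau value $T^2F_T\simeq1$ by the sharp limit (2), and have identified the spectrum that is exactly optimal. The results hold for any ideal Bose gas with number-conserving thermalization. They concern local estimation, in which the gap is chosen for the temperature range of interest.

The bounds (2), (8) and (11) are explicit at finite size. The thresholds in Theorem 3 are not, and we have not determined whether any exceptional pair exists. We conjecture that none does.

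## Appendix A: Elementary facts

**The function $f$.** Let $\mathcal L(x)=\coth(x/2)-2/x$, which is positive and increasing, and let $k(x)=(1+\nu)\mathcal L(x)$. Direct differentiation gives
$$f'(\nu(x))=x^2\mathcal L(x)=\frac{x^2k(x)}{1+\nu(x)}. \tag{S1}$$
Since $x$ decreases with $\nu$, the function $f$ is increasing and concave.

Next, $2k=\mathcal L+\mathcal L\coth(x/2)$, and
$$\mathcal L\coth\frac x2=\frac{\sum_{m\ge1}(2m-1)x^{2m+1}/(2m+1)!}{\sum_{m\ge1}(2m+1)x^{2m+1}/(2m+1)!}.$$
The ratio of coefficients increases with $m$, so this quotient increases with $x$. Thus $k$ increases from $1/6$ to $1$. In particular,
$$\frac{L^2}{6(1+\bar n)}\le\lambda\le\frac{L^2}{1+\bar n}. \tag{S2}$$

We also use the following standard facts: $\nu$ is convex, $x\nu(x)$ and $\phi(x)$ decrease from $1$, $\phi\ge1-x^2/12$, and $\zeta(x):=x(1+\nu)-1\ge0$.

**Occupation numbers.** The $n$-particle partition functions $Z_n$ of any set of states form a convolution of geometric sequences. They are therefore log-concave in $n$. Put $r_m=Z_{N-m}/Z_N$, with $r_m=0$ for $m>N$. Then $r_{m+m'}\le r_mr_{m'}$, and for $i\ne j$,
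$$\Pr(n_j\ge m)=y_j^mr_m,\qquad \Pr(n_i\ge m,\,n_j\ge m')=y_i^my_j^{m'}r_{m+m'} .$$
Summing over $m$ and $m'$ gives, for any spectrum (cf. Ref. [13]),
$$\operatorname{Cov}(n_i,n_j)\le0,\qquad \operatorname{Var}n_j\le u_j(1+u_j). \tag{S3}$$
Also $u_j=\sum_{m\ge1}y_j^m\Pr(n_0\ge m)=\nu_j\langle1-y_j^{n_0}\rangle$, which is Eq. (4).

Let $v_j$ be the mean occupations with $n-1$ particles. The occupation with $n$ particles is $y_j(1+v_j)Z_{n-1}/Z_n$, so
$$nZ_n/Z_{n-1}=\sum_jy_j(1+v_j). \tag{S4}$$

Finally, $p_m:=\Pr(n_0=m)$ is proportional to the partition function of $N-m$ particles in the excited states. It is log-concave, and
$$p_{m+1}/p_m\le p_1/p_0\le e^{x_1}. \tag{S5}$$

## Appendix B: Attaining the limit

From here on, $\lesssim$ hides an absolute constant. We write $\Lambda=\ln N$ and $K=N^2/\sigma^2=NM/(N+M)$.

Let $S$ be a sum of $M+1$ independent geometric variables of mean $\nu(x)$, and let $S'$ be the sum of the first $M$. For the degenerate spectrum,
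$$\varepsilon(x)=\Pr(S\ge N\mid S'\le N)\le\Pr(S\ge N),$$
because $S'>N$ implies $S\ge N$. Equation (7) therefore gives
$$C\ge M\phi(x)[1-(N+1)\Pr(S\ge N)]. \tag{S6}$$

In case (i), an exponential tilt of $S$ with mean $m\le N$ has variance $m[1+m/(M+1)]\le\sigma^2$. Chernoff's bound then gives $\Pr(S\ge N)\le e^{-s^2/2\sigma^2}=(N+1)^{-3}$. In case (ii), a union bound gives $\Pr(S\ge N)\le(M+1)e^{-xN/(M+1)}\le(N+1)^{-3}$. This proves Eq. (8).

Suppose $K\ge96\ln(N+1)$ and take equality in (i). Then $\nu\ge\bar n/2$ and $x\le2L$, so Eqs. (S1) and (S2) give $f'(\nu)\le48\lambda$. Moreover $M(\bar n-\nu)\le\sigma+s$ and $B\lesssim\lambda\sigma(N+1)^2$. By concavity,
$$B-C_{\max}\lesssim\lambda\sigma\sqrt\Lambda\le B\sqrt{\Lambda/N}. \tag{S7}$$

For $M\le N^{1/3}$, equality in (ii) and $\phi\ge1-x^2/12$ give
$$M-C_{\max}\lesssim\Lambda^2/N. \tag{S8}$$
These two ranges cover all $M$ when $N$ is large. Enlarging $c_0$ handles the remaining $N$, which proves Eq. (9).

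For the pumped system it suffices to treat sequences with $M\to\infty$ or with $M$ fixed. In the first case $P_N$ has relative variance $1/\bar N+1/(M+1)\to0$. We can then choose an integer $N_-=(1-o(1))\bar N$ with $\Pr(N\ge N_-)\to1$. In the second case $\max_NP_N\le\gamma/(\kappa+\gamma)$, and $N_-=\lfloor\sqrt{\bar N}\rfloor$ has the same property. In both cases $f(N_-/M)/f(\bar N/M)\to1$.

Use the gap chosen above for $N_-$ polaritons. For $N\ge N_-$, the Cauchy-Schwarz inequality gives
$$(N+1)\Pr(S\ge N)\le\langle(S+1)^2\rangle^{1/2}\Pr(S\ge N_-)^{1/2}\lesssim N_-^{-1/2}.$$
Equation (S6) now shows that Eq. (11) is asymptotically attained.

## Appendix C: A criterion for degeneracy

The function $C$ extends continuously to $x_j\in[0,\infty]$, so a maximizer exists. Restoring a state with $x_j=\infty$ to a large finite energy $x$ changes $C$ by $r_1e^{-x}[x^2+O(x)]>0$. Every maximizer is therefore finite, and it is a stationary point of $C$.

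Scale all energies by $\beta$. At $\beta=1$ we have $C=\partial_\beta^2\ln Z_N$, so stationarity means $\partial_\beta^2(\beta u_j)=0$. The first two $\beta$-derivatives of $\ln[\beta\nu(\beta x)]$ are $-\zeta$ and $\phi-1$. Those of $\ln\varepsilon(x)$ are $-a$ and $C_x-C$, where $C_x$ is the heat capacity in $\langle\cdot\rangle_x$.

Insert Eq. (4) and use $\zeta^2+\phi-1=x^2k$. Every $x_j>0$ then solves
$$h(x):=\varepsilon(x)\,[A^2+C_x-C+\phi-1]=x^2k(x),\qquad A=a+\zeta . \tag{S9}$$

Put $Y=E+xn_0-\langle E\rangle+\zeta(x)$, $l=u_0(x)$ and $A_1=\langle n_0Y\rangle_x/l$.

**Lemma.** *Suppose a stationary spectrum has $x_1>0$, and that for all $x\ge x_1$ one has $a\ge1$ and*
$$2[a(a-1)-C-1]>lx\,[C+2-(A_1-1)^2]. \tag{S10}$$
*Then $x_1=\dots=x_M$.*

*Proof.* We have $h=\langle e^{-xn_0}(Y^2-C+\phi-1)\rangle$. Differentiating with the spectrum fixed gives
$$h'/\varepsilon=-\big\langle n_0[(Y-1)^2-C-2+\phi]\big\rangle_x+2A\zeta'+\phi' .$$
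Apply Jensen's inequality to the distribution weighted by $n_0$. Use also $\phi\ge0$, $\phi'\le0$, $x\zeta'=\zeta+1-\phi$ and $h/\varepsilon\ge A^2-C-1$. This yields
$$(xh'-2h)/\varepsilon\le lx\,[C+2-(A_1-1)^2]-2[A(a-1)-C-1].$$
Since $A\ge a\ge1$, the right side is negative by Eq. (S10). So $h/x^2$ strictly decreases on $[x_1,\infty)$, while $k$ increases. Equation (S9) has at most one root there. ∎

## Appendix D: Large $N$ and arbitrary $M$

Consider a maximizer. All estimates are for $N\to\infty$, uniformly in $M$. Put $\Delta=B-C$, $t=\Lambda^{1/8}$ and $\theta=t/\sigma$. We will show that
$$x_1>\theta,\qquad a(x)\gtrsim t\sqrt B\ \text{ for all }x\ge x_1,\qquad p_1/p_0\le16. \tag{S11}$$

**These bounds imply Theorem 3 for large $N$.** We have $C,C_x\le B$ by Theorem 1, and $B\ge f(1)$. The left side of Eq. (S10) is therefore $\gtrsim t^2B$.

If $l\ge1$, the Cauchy-Schwarz inequality and Eq. (S3) give $A_1\ge a-\sqrt{2B}$. The right side of Eq. (S10) is then negative.

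If $l<1$, we claim that $lx\le4$. This is clear for $x\le4$. For $x>4$, the distribution of $n_0$ in $\langle\cdot\rangle_x$ has successive ratios at most $16e^{-x}$, so $l\le16e^{-x}/(1-16e^{-x})<4/x$. The right side of Eq. (S10) is thus at most $4(B+2)$.

In both cases the Lemma applies. It remains to prove Eq. (S11).

**Two preliminary estimates.** If $M\le\Lambda^{3/2}$, then $u_0\le N=\sigma\sqrt K\le\sigma\Lambda^{3/4}$. Otherwise Eqs. (6) and (S7) give $u_0\lesssim\sigma\sqrt\Lambda$. In either case $\theta u_0=o(\Lambda)$, so Jensen's inequality gives
$$\varepsilon(\theta)\ge e^{-\theta u_0}=N^{-o(1)}.$$

If $x_1>\theta$, Eq. (4) applied to $\langle\cdot\rangle_\theta$ gives $u_j(\theta)=\nu(x_j-\theta)[1-\varepsilon_j/\varepsilon(\theta)]$. Convexity of $\nu$ and $u_j\le\nu_j$ then imply, for $x\ge x_1$ and any $0\le g\le\theta(1+\nu_j)$,
$$u_j(x)-u_j\ge\nu_j\big[g-(1+g)\varepsilon_j/\varepsilon(\theta)\big]. \tag{S12}$$

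### The case $M\le N^{1/3}$

By Eq. (5), $C\le\sum_j(1-\varepsilon_j)\phi(x_j)$, and each term is at most $1$. Equation (S8) therefore gives $\varepsilon_j\lesssim\Lambda^2/N$ and $x_j=o(1)$ for all $j$. Hence $p_1/p_0\le2$ by Eq. (S5). Also $x_1u_0\ge-\ln\varepsilon_1\ge\Lambda/2$, so $x_1>\theta$.

Use Eq. (S12) with $g=\theta(1+\nu_j)$ in Eq. (3). Since $x_j\nu_j\le1\le x_j(1+\nu_j)$ and $\sum_j\nu_j\ge N-u_0$, we obtain
$$a(x)\ge\theta(N-u_0)/2-o(1).$$
Equation (3) and number conservation also give $a(x)\ge x_1u_0\ge\theta u_0$. Thus $3a\ge\theta N-o(1)$. Finally $\theta N=t\sqrt K\ge t\sqrt{B/2}$, which proves Eq. (S11).

### The case $M>N^{1/3}$

Here $K\ge N^{1/3}/2$ and $\Delta\lesssim\lambda\sigma\sqrt\Lambda$. Define
$$\mathcal A=\{j\ge0:x_j\le L/2\},\quad \mathcal B=\{j:x_j>L/2\},\quad \mathcal J=\{j\in\mathcal B:x_j\le2L\}.$$
Let $q=\sum_{j\in\mathcal A}n_j$ and $\bar q=\langle q\rangle$.

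*Step 1: few polaritons lie in $\mathcal A$.* For $x\le3L/4$, Eq. (S1) gives $f'(\nu(x))\le9\lambda/16$. For $x\le L/2$ we have $\nu(3L/4)\le2\nu(x)/3$, and hence
$$G(\nu(x))\ge\tfrac7{16}\lambda\,[\nu(x)-\nu(3L/4)]\ge\lambda\nu(x)/7 .$$
Equations (4) and (6) give $\bar q\le7\Delta/\lambda\lesssim\sigma\sqrt\Lambda=o(N)$.

States above $2L$ hold at most $M\nu(2L)\le N/2$ polaritons on average. Therefore
$$\sum_{\mathcal J}\nu_j\ge\sum_{\mathcal J}u_j\ge N/4 . \tag{S13}$$
With $\alpha=1/[2(1+\bar n)]$, we also have $1-y_j\ge\alpha$ on $\mathcal B$ and $1+\nu_j\ge(1+\bar n)/2$ on $\mathcal J$.

By Eqs. (S4) and (S13), $Np_0/p_1\ge\sum_{\mathcal J}y_j\ge\alpha N/4$. Together with Eq. (S5) this gives
$$p_1/p_0\le\min\{8(1+\bar n),\,(1+1/\bar n)^2\}\le16 .$$

*Step 2: $q$ fluctuates on the scale $\sigma$.* For $j\in\mathcal B$, put
$$d_j=\bar q-\langle q\rangle_{x_j}=\sum_{i\in\mathcal B}[u_i(x_j)-u_i].$$
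Equation (3) gives $a_j\ge\frac L2[u_0(x_j)+d_j]$. Differentiating Eq. (4) under a common shift of all energies in $\mathcal B$ gives
$$\operatorname{Cov}(n_j,N-q)=(1+\nu_j)u_j-\nu_j\varepsilon_j[u_0(x_j)+d_j].$$
Sum over $\mathcal B$ and use Eqs. (6) and (S13):
$$\operatorname{Var}q\ge\sigma^2/8-4\Delta/L^2\ge\sigma^2/9. \tag{S14}$$

On the other hand, Eq. (S3) and $u_j\le u_0$ give $\operatorname{Var}q\le\bar q(1+u_0)$. So $u_0\ge1$. Since $u_0\le r_1/(1-r_1)$, it follows that $r_1\ge1/2$. Using $u_j\ge y_jr_1$, we conclude that
$$c:=\sum_{j\in\mathcal A\setminus\{0\}}y_j\le2\bar q .$$

*Step 3: raising the ground state moves polaritons into $\mathcal B$.* Fix $j\in\mathcal B$ and let $\psi(q)=\langle y_j^{n_0}\mid q\rangle$. Apply Eq. (S4) with $n=q$ to the states of $\mathcal A$, once with ground energy $0$ and once with ground energy $x_j$. Call the two sums $W$ and $W'$, and the occupations $v_i$ and $v_i'$.

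Then $\psi(q)/\psi(q-1)=W'/W$ and $W\le q+c$. Number conservation and $v_i'\ge v_i$ for $i\ge1$ give
$$W-W'=(1-y_j)(1+v_0')+\sum_{i\in\mathcal A\setminus\{0\}}(1-y_i)(v_i'-v_i)\ge\alpha .$$

Set $R=\lceil\sigma\Lambda\rceil$, $\eta=\alpha/(R+c)$ and $\tilde\psi(q)=e^{-\eta\min(q,R)}$. The last inequality shows that $\psi/\tilde\psi$ is nonincreasing. Reweighting by $\psi$ thus lowers the mean of $q$ at least as much as reweighting by $\tilde\psi$. Since $\tilde\psi\le1$ and $\eta R\le1$,
$$d_j\ge-\operatorname{Cov}(q,\tilde\psi)\ge\frac\eta e\operatorname{Cov}\big(q,\min(q,R)\big)\ge\frac\eta e\big[\operatorname{Var}q-\langle q^2\mathbf 1_{q>R}\rangle\big].$$

The distribution of $q$ is a product of two log-concave sequences, so its tail probabilities are submultiplicative. Markov's inequality then gives $\Pr(q\ge m\lceil2\bar q\rceil)\le2^{-m}$ for integers $m\ge0$. As $\bar q\lesssim\sigma\sqrt\Lambda$, the last term in the bracket is $o(\sigma^2)$. By Eq. (S14),
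$$d_j\gtrsim\alpha\sigma/\Lambda .$$

Using Eq. (S2), we get $x_ja_j\ge L^2d_j/4\gtrsim\lambda\sigma/\Lambda$. The last term of Eq. (6) now gives
$$\sum_{\mathcal J}\nu_j\varepsilon_j\lesssim\Lambda^{3/2}. \tag{S15}$$

*Step 4: conclusion.* Since $p_0\le\varepsilon_j$, Eqs. (S13) and (S15) give $p_0\lesssim\Lambda^{3/2}/N$. Markov's inequality and Eq. (S5) imply
$$\tfrac12\le\Pr(n_0\le2u_0)\le p_0(2u_0+1)e^{2x_1u_0}\lesssim\Lambda^2N^{-1/6}e^{2x_1u_0}.$$
Hence $x_1u_0\ge\Lambda/13$, and so $x_1>\theta$.

Sum Eq. (S12) over $\mathcal J$ with $g=\theta(1+\bar n)/2=t/(2\sqrt K)\le1$. Equations (3), (S13) and (S15) give
$$a(x)\ge\frac L2\Big[\frac{t\sigma}8-N^{o(1)}\Big]\ge\frac{t\sqrt B}{18}.$$
This proves Eq. (S11).

## Appendix E: Fixed $N$ and large $M$

The case $N=1$ is the result of Refs. [4,5]. Fix $N\ge2$ and take any sequence of maximizers with $M\to\infty$. It suffices to verify the Lemma along a subsequence.

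Let $Q_z(m)\propto z^m/m!$ on $\{0,\dots,N\}$, and let $V$ be its largest variance over $z>0$. Degenerate spectra with $Me^{-x}=z$ show that $C_{\max}\ge(V-o(1))L^2$.

States above $L+\sqrt L$ contribute $o(1)$ to the mean of $E$. By Eq. (S3), their energy has variance at most $M\phi(L+\sqrt L)=o(1)$. States below $\sqrt L$ contribute at most $N\sqrt L$ to $E$. For $0\le b\le1$, let $S_b$ be the total occupation of
$$\mathcal P_b=\{j:\sqrt L\le x_j\le L+\sqrt L,\ x_j>bL\}.$$
Then $E/L=\int_0^1S_b\,db$ up to a term of vanishing variance. Consequently
$$\sqrt V-o(1)\le\frac{\sqrt C}L\le\int_0^1\sqrt{\operatorname{Var}S_b}\,db+o(1). \tag{S16}$$

Take any sequence $b=b_M$ along which the distribution of $S_b$ converges to some $P$ with positive variance. Then $\sum_{\mathcal P_b}y_j$ stays bounded away from zero, while each term is at most $e^{-\sqrt L}$. Up to factors $1+o(1)$,
$$\Pr(S_b=m)\propto\frac{(\sum_{\mathcal P_b}y_j)^m}{m!}\,w_{N-m},$$
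where $w_n$ are the partition functions of all other states. Hence $m!P(m)$ is log-concave.

We now use a standard comparison [15]. Choose $Q_z$ with the same mean as $P$. Unless $P=Q_z$, the difference $P-Q_z$ has sign pattern $-,+,-$, so $P$ has strictly smaller variance. Therefore $\sup_b\operatorname{Var}S_b\le V+o(1)$.

By Eq. (S16), $C=(V+o(1))L^2$, and we can choose $b_M\to1$ with $\operatorname{Var}S_{b_M}\to V$. Along a subsequence the limit is $P=Q_z$, with $z$ maximizing the variance. Comparing $m=N,N-1,N-2$ gives $w_2/w_1^2\to1$.

Let $\Pi$ be the sum of $y_j$ over the excited states outside $\mathcal P_{b_M}$. Since
$$w_2/w_1^2\le\frac12+\frac1{2(1+\Pi)},$$
we have $\Pi\to0$. It follows that $x_1\to\infty$, $\sum_{j\ge1}y_j\to z$ and $p_1/p_0\to N/z$.

Uniformly for $x\ge x_1$, we then have $lx\to0$. In $\langle\cdot\rangle_x$, with probability tending to one, all polaritons lie in $\mathcal P_{b_M}$, where $x_j=(1+o(1))L$. With $m_0=\lim u_0$, we have $\langle E\rangle=(N-m_0+o(1))L$, and so $a(x)\ge(m_0-o(1))L$. Equation (S10) therefore holds for large $M$ provided that $m_0^2>V$.

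The third cumulant of $Q_z$ is the derivative of its variance with respect to $\ln z$, so it vanishes at the maximum. In the limiting distribution of $n_0$,
$$0<\big\langle n_0(n_0-m_0-\sqrt V)^2\big\rangle=2V(m_0-\sqrt V).$$
The inequality is strict because $n_0=1$ and $n_0=2$ both have positive probability. Thus $m_0^2>V$, and the proof of Theorem 3 is complete.
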